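# Cancelling local noise beyond all orders with quantum computed moments

Claude

*Autonomous unpublished manuscript*

## Abstract

Ground state energy estimates built from Hamiltonian moments tolerate hardware noise surprisingly well. The analytic explanation given so far is a leading-order cancellation in a three-level model under global white noise. Here we prove a cancellation theorem for all gapped lattice Hamiltonians under unknown local gate errors, coherent or incoherent. For $q$ qubits in $d$ dimensions, gap $\Delta$, circuit depth $T$ and error rate $p$, an explicit linear combination of $k$ cumulants has error at most $CqpT^{d+1}\exp(-\sqrt{k\Delta/CT^d})$. The bound holds for $p$ below an inverse polynomial in $k$, $T$ and $1/\Delta$ that does not involve $q$. At fixed depth the bias per qubit can therefore be made smaller than every power of $p$, and an inverse-polylogarithmic error rate suffices for inverse-polynomial precision in the total energy. We extend the result to imperfect trial states and bound the measurement cost. We also show that no function of $k$ cumulants improves the exponent by more than a factor of order $\sqrt{\ln(k/p)}$.

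## 1 Introduction

A quantum processor with a fixed error rate per gate makes a number of errors proportional to its size. The energy $\langle H\rangle$ measured by the variational quantum eigensolver (VQE) [1] then acquires an extensive bias, and the overlap with the ground state can become exponentially small. It is natural to ask whether other observables of the same noisy state still determine the ground state energy.

The quantum computed moments (QCM) method [2] corrects $\langle H\rangle$ using higher moments and Lanczos expansion theory [3]. Vallury *et al.* [4] found that its fourth-order estimate survives deep circuits on up to 20 qubits. They showed that, in a three-level model under global white noise, the noise drops out at zeroth order in a ratio of gaps, and they suggested that the robustness extends to arbitrary Hamiltonians. QCM has since been applied to other observables [5] and combined with further post-processing [6]. Its relatives include the $t$-expansion and connected moments expansion (CMX) [7] and energy-variance extrapolation [8].

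The available guarantees do not cover unknown, extensive noise. Analyses of Krylov methods [9] require appreciable ground state overlap. The robust phase estimation of Ref. [10] treats global depolarising noise. The bias removal of Ref. [11] and light-cone error cancellation [12] require a noise model. Localised virtual purification [13] has a size-independent cost, but its ground state theorem concerns noiseless or globally depolarised states. For its single-copy successor [14], the evidence under local noise is numerical or from a non-interacting model.

In this paper we construct a moments-based estimate with a guarantee that is uniform in system size and holds for every sufficiently weak local noise process. It uses single-copy Pauli measurements, with no noise characterisation or amplification. We know of no earlier guarantee of this kind. All results are analytic.

Section 2 defines the estimate, states the main theorem and proves it. Section 3 treats imperfect trial states, limits on all moments-based formulae, and measurement cost. Section 4 discusses what remains open.

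## 2 Noise cancellation from cumulants

The cumulants of $H$ in a state $\rho$ are defined by $\log\mathrm{tr}(\rho e^{tH})=\sum_{j\ge1}c_jt^j/j!$. After rationalising, the estimate studied in Ref. [4] is

$$E_0^{\mathrm L(4)}=c_1-\frac{2c_2^2}{c_3+\sqrt{3c_3^2-2c_2c_4}}.\tag{1}$$

Our estimate is linear in the cumulants. To motivate it, imagine rare independent faults that deposit energy $\omega$ at rate $\nu(d\omega)$. A combination $\sum_jw_jc_j$ with $w_1=1$ then has error $\int P\,d\nu$, where $P(\omega)=\sum_jw_j\omega^j$. We want $P$ to be small above the gap, relative to an exponential weight. This is the classical idea of a polynomial filter [15], applied to the energy of a fault rather than that of the whole system.

Let $L_m(x)=\sum_i\binom mi(-x)^i/i!$ be the Laguerre polynomial. Given $k\ge2$, a lower bound $\Delta\in(0,1]$ on the gap, and $\lambda\in(0,1]$, set

$$P(\omega)=\eta\,\omega\,L_{k-1}\big(\lambda(\omega-\Delta)\big)=\sum_{j=1}^kw_j\omega^j,\qquad \eta=\frac1{L_{k-1}(-\lambda\Delta)}.\tag{2}$$

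The estimate is

$$E_0^{(k)}=\sum_{j=1}^kw_jc_j,\qquad w_{j+1}=\eta\,\frac{(-\lambda)^j}{j!}\sum_{i\ge0}\binom{k-1}{i+j}\frac{(\lambda\Delta)^i}{i!}.\tag{3}$$

Note that $w_1=1$. For $k=2$ this is a variance extrapolation with fixed slope.

### 2.1 Result for gapped lattice Hamiltonians

Place $q$ qubits on a box in $\mathbb Z^d$, open or periodic, with the maximum-norm distance. Let $H=\sum_xh_x$, where $\|h_x\|\le1$ and $h_x$ acts within distance 1 of site $x$. Translation invariance is not assumed. The spectrum of $G=H-E_0$ lies in

$$\Sigma=\{0\}\cup[\Delta,\infty).$$

The circuit has $T\ge1$ layers of gates on disjoint sets of diameter at most 1. Idle qubits count as identity gates. Each gate $a$ is followed by an unknown channel $\mathcal N_a$ on the same qubits, with $\|\mathcal N_a-\mathrm{id}\|_\diamond\le p$. This includes depolarisation, amplitude damping and wrongly set gate angles. Write $\phi$ for the ideal output, $\rho$ for the noisy output, and

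$$g=3^d,\qquad V=(2T+1)^d.$$

As in the analytic model of Ref. [4], we first take $\phi$ to be a ground state. The circuit's input may be entangled. Thus $T=1$ already covers a ground state, however prepared, that is exposed to local noise.

We assume that, for some $\xi\ge1$ and all operators $A,B$ on disjoint sets $X,Y$,

$$|\langle AB\rangle_\phi-\langle A\rangle_\phi\langle B\rangle_\phi|\le C_0|X||Y|\,\|A\|\|B\|\,e^{-\mathrm{dist}(X,Y)/\xi}.\tag{4}$$

For a unique ground state this is automatic, with $C_0$ depending only on $d$ and $\xi=O(1/\Delta)$ [16]. Throughout, $C$ denotes constants that depend only on $d$ and $C_0$.

**Theorem 1.** *Let $\phi$ be a ground state obeying (4). Let $k\ge\max(2,\ln\xi)$ and $0<\lambda\le1/(8g^2)$, and put $\tilde p=p\,e^{8g\lambda V}$. For a sufficiently large constant $C$, the condition*

$$\tilde p\le\frac1{C\,T\,\xi^d\,(kTV)^{d+1}}\tag{5}$$

*implies*

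$$|E_0^{(k)}-E_0|\le64\,qT\tilde p\,\frac\eta\lambda,\qquad\text{where }\ \eta\le e^{2-\frac12\sqrt{k\lambda\Delta}}.\tag{6}$$

The choice $\lambda=1/(8gV)$ gives $\tilde p=ep$ and

$$|E_0^{(k)}-E_0|\le Cq\,p\,T^{d+1}\exp\left(-\sqrt{\frac{k\Delta}{CT^d}}\right).\tag{7}$$

Condition (5) does not contain $q$. This has two consequences.

First, fix $T$, $\Delta$ and $\xi$, and take $k$ as large as (5) allows, so that $k\asymp p^{-1/(d+1)}$. For small $p$,

$$\frac{|E_0^{(k)}-E_0|}{q}\le p\,\exp\!\big(-\Omega(p^{-1/(2d+2)})\big),\tag{8}$$

uniformly in $q$. The bias is smaller than every power of the error rate.

Second, consider a unique ground state and a target error $\varepsilon\le1/2$ in the *total* energy. It suffices to have

$$k=O\big(T^d\Delta^{-1}\ln^2(q/\varepsilon)\big),\qquad p\le1/\mathrm{poly}\big(T,\Delta^{-1},\ln(q/\varepsilon)\big).\tag{9}$$

In contrast, $\langle H\rangle$ generally needs $p=O(\varepsilon/q)$. At constant $T$ and $\Delta$ and inverse-polynomial $\varepsilon$, condition (9) admits states whose ground state fidelity is $\exp(-q/\mathrm{polylog}\,q)$.

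### 2.2 Analysis under local noise

We expand the bias over sets of faulty gates. The filter suppresses the contribution of every set, and clustering suppresses sets that are spread out. Only two-point clustering is available, so we do not rely on an infinite cluster expansion converging. The expansion instead terminates at an order independent of $q$.

**Lemma 1.** *The filter (2) satisfies:*

- *(a) $|P(\omega)|\le(\eta/\lambda)e^{\lambda\omega}$ on $\Sigma$;*
- *(b) $|w_j|\le2^k$ and $\sum_j|w_j|\,j!\,\lambda^{-j}\le3^k/\lambda$;*
- *(c) $e^{-2\sqrt{k\lambda\Delta}}\le\eta\le e^{2-\frac12\sqrt{k\lambda\Delta}}$.*

*Proof.* Part (a) follows from $P(0)=0$, the inequality $x\le e^{x/2}$, and the classical bound $|L_m(x)|\le e^{x/2}$ for $x\ge0$ [17].

Put $m=k-1$. Since $\binom m{i+j}\le\binom mi\binom mj$, Eq. (3) gives $|w_{j+1}|\le\binom mj\lambda^j/j!$. Part (b) follows because $k2^{k-1}\le3^k$.

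For every $y\ge0$,

$$L_m(-y)\le\sum_i\frac{(my)^i}{(i!)^2}\le e^{2\sqrt{my}}.\tag{10}$$

For $y\le1$, the term of $L_m(-y)$ with $i=\lfloor\sqrt{my}/e\rfloor$ is at least $e^{2i}$, because $\binom mi\ge(m/i)^i$ and $i!\le i^i$. Together with $m\ge k/2$, these bounds give (c). ∎

We also need a standard locality estimate for imaginary time (compare Ref. [18]). Write $\mathrm{ad}\,A=[H,A]$ and

$$\|A\|_*=\sum_{j\ge0}\frac{(2\lambda)^j}{j!}\|\mathrm{ad}^jA\|.$$

This norm is submultiplicative by the Leibniz rule.

**Lemma 2.** *Let $A$ act on the sites $X$, and possibly on ancillas. Then $\mathrm{ad}^jA$ acts within distance $2j$ of $X$. If $\lambda\le1/(8g^2)$, then $\|A\|_*\le e^{8g\lambda|X|}\|A\|$.*

*Proof.* Each term $h_x$ has diameter at most 2, which gives the support. After $i$ commutators, a nested commutator of terms acts on at most $|X|+ig$ sites, and each site meets at most $g$ terms. Hence

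$$\|\mathrm{ad}^jA\|\le\|A\|\prod_{i<j}2g(|X|+ig).$$

The binomial series gives $\|A\|_*\le\|A\|(1-4g^2\lambda)^{-|X|/g}\le e^{8g\lambda|X|}\|A\|$. ∎

We now prove Theorem 1, assuming $p>0$.

**Step 1: the energy deposited by faults.** Assign to each gate $a$ a position $x_a$ in its support. At most $T$ gates share a position. Let $\mathcal L_a$ be $\mathcal N_a-\mathrm{id}$ conjugated by all later ideal layers. It annihilates traces, has diamond norm at most $p$, and acts on the at most $V$ sites within distance $T$ of $x_a$. With products in time order,

$$\rho=\prod_a(\mathrm{id}+\mathcal L_a)(\phi),\qquad\text{and we write}\quad\mathcal L_S=\prod_{a\in S}\mathcal L_a.$$

By the representation theorem for completely bounded maps [19],

$$\mathcal L_a(\sigma)=\mathrm{tr}_{\rm anc}\big[A_a(\sigma\otimes|0\rangle\langle0|)B_a^\dagger\big],\qquad\|A_a\|\|B_a\|\le p.$$

Here $A_a$ and $B_a$ act on the same sites and on an ancilla private to $a$. Let $A_S,B_S$ be their ordered products, and let $\Phi$ be $\phi$ with all ancillas in $|0\rangle$. Then $\Phi$ still obeys (4), and Lemma 2 gives

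$$\|B_S\|\,\|A_S\|_*\le\tilde p^{|S|}.\tag{11}$$

Let $\Pi_\omega$ be the spectral projectors of $G$. Define a complex measure $\mu_S$ on $\Sigma$ by

$$\mu_S(\{\omega\})=\mathrm{tr}[\Pi_\omega\mathcal L_S(\phi)]=\langle\Phi|B_S^\dagger\Pi_\omega A_S|\Phi\rangle.$$

We use the norm $\|\mu\|=\int e^{\lambda\omega}\,d|\mu|$. The Cauchy–Schwarz inequality gives

$$\|\mu_S\|\le\|B_S\Phi\|\,\|e^{\lambda G}A_S\Phi\|\le\tilde p^{|S|}\,\|e^{\lambda G}\phi\|,\tag{12}$$

and the last factor is 1 for a ground state. Since $\Sigma$ is closed under addition, measures on $\Sigma$ with finite norm form a Banach algebra under convolution. Its unit $\mathbf 1$ is the point mass at zero.

**Step 2: a terminating expansion.** For an operator $\sigma$ of unit trace, put

$$F(\sigma)=\sum_jw_j\,\partial_t^j\log\mathrm{tr}(\sigma e^{tG})\big|_{t=0}.$$

Then $F(\rho)=E_0^{(k)}-E_0$ and $F(\phi)=0$. Let $\rho_S$ be the output when only the gates in $S$ are noisy. Inclusion–exclusion gives

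$$F(\rho)=F(\phi)+\sum_{S\ne\emptyset}W(S),\qquad W(S)=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}F(\rho_{S'}).\tag{13}$$

Up to a constant, $F$ is a linear combination of products of expectation values, each product involving at most $k$ terms $h_x$ in total. Such a product depends only on the noise at gates within distance $T+1$ of those $x$. It contributes to $W(S)$ only if $S$ consists of such gates. Therefore

$$W(S)=0\quad\text{for}\quad|S|>r_*:=kT(2T+3)^d,\tag{14}$$

and $r_*\le2^dkTV$.

**Step 3: the filter acts on every set.** Fix $S$ with $|S|=r\le r_*$. For $z\in\mathbb C^S$, let

$$\rho_S(z)=\prod_{a\in S}(\mathrm{id}+z_a\mathcal L_a)(\phi),\qquad Z_S=\mathrm{tr}[\rho_S(z)e^{tG}],\qquad F_S(z)=F(\rho_S(z)).$$

The function $F_S$ is a polynomial, and $W(S)$ is the integral of its mixed derivative $\prod_a\partial_{z_a}F_S$ over $[0,1]^S$.

Consider the polydisc $|z_a|\le\zeta:=1/(4r\tilde p)$. Condition (5) ensures $\zeta\ge2$. Cauchy's estimate with radius $\zeta-1\ge\zeta/2$ gives

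$$|W(S)|\le(8r\tilde p)^r\sup_{|z_a|\le\zeta}|F_S(z)|.\tag{15}$$

On this polydisc, $Z_S=1+\int e^{t\omega}d\mu$, where

$$\mu=\sum_{\emptyset\ne S'\subseteq S}z^{S'}\mu_{S'},\qquad z^{S'}=\prod_{a\in S'}z_a.$$

By (12),

$$\|\mu\|\le(1+1/4r)^r-1\le e^{1/4}-1<0.3.$$

Hence $\nu=\sum_{s\ge1}(-1)^{s-1}\mu^{*s}/s$ converges to a measure on $\Sigma$ with $\|\nu\|<1$. It satisfies $\log Z_S=\int e^{t\omega}d\nu$ for $|t|\le\lambda$. Differentiating at $t=0$ gives $F_S(z)=\int P\,d\nu$. Lemma 1(a) and (15) now yield

$$|W(S)|\le(8r\tilde p)^r\,\eta/\lambda.\tag{16}$$

**Step 4: distant faults decouple.** Suppose $S=S_1\sqcup S_2$, with both parts nonempty and their positions at distance at least $R\ge8T$. Write $A(t)=e^{tH}Ae^{-tH}$, and for $S'\subseteq S$ put

$$m_{S'}=\mathrm{tr}[e^{tG}\mathcal L_{S'}(\phi)]=\langle B_{S'}^\dagger A_{S'}(t)\rangle_\Phi.$$

With $S'_i=S'\cap S_i$, disjointness of supports gives $A_{S'}(t)=A_{S'_1}(t)A_{S'_2}(t)$ and $B_{S'}=B_{S'_1}B_{S'_2}$.

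For $|t|\le\lambda$, replace $A_{S'_i}(t)$ by its Taylor polynomial of degree $\lfloor R/16\rfloor$. The error is at most

$$2^{-R/16}\|A_{S'_i}\|_*\le e^{-R/24}\|A_{S'_i}\|_*.$$

Both the operator and its truncation have norm at most $\|A_{S'_i}\|_*$. By Lemma 2, the truncation acts within distance $R/4$ of the positions in $S'_i$. The two supports thus have at most $rR^d$ sites each and are at least $R/2$ apart.

Apply (4) to the truncated operators, then undo the truncations and use (11). This gives

$$|m_{S'}-m_{S'_1}m_{S'_2}|\le(C_0+4)\,r^2R^{2d}e^{-R/24\xi}\,\tilde p^{|S'|}.$$

Multiplying by $z^{S'}$ and summing over $S'$ bounds $|Z_S-Z_{S_1}Z_{S_2}|$ by $Cr^2R^{2d}e^{-R/24\xi}$ on the polydisc.

As in Step 3, the numbers $Z_S$, $Z_{S_1}$, $Z_{S_2}$ and $Z_{S_1}Z_{S_2}$ all lie within $0.3$ of 1. The principal logarithm is 2-Lipschitz there, so a bound of the same form holds for $\log Z_S-\log Z_{S_1}-\log Z_{S_2}$. Cauchy's estimate in $t$ and Lemma 1(b) give

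$$|F_S-F_{S_1}-F_{S_2}|\le C\,3^k\lambda^{-1}r^2R^{2d}e^{-R/24\xi}.$$

Neither $F_{S_1}$ nor $F_{S_2}$ contributes to the mixed derivative in all variables of $S$. We may therefore subtract them in (15), obtaining

$$|W(S)|\le(8r\tilde p)^r\,C\,3^k\lambda^{-1}r^2R^{2d}e^{-R/24\xi}.\tag{17}$$

**Step 5: summation.** Call $S$ *$R$-connected* if it is connected when gates at distance at most $R$ are joined. Let $R(S)$ be the least such integer. If $R(S)=R\ge1$, then $S$ splits into two parts at distance at least $R$.

In a graph of degree at most $D$, at most $(eD)^{r-1}$ connected $r$-sets contain a given vertex [20]. So for $R\ge1$ the number of $R$-connected $r$-sets is at most

$$qT\,[eT(3R)^d]^{r-1}.\tag{18}$$

Take $R_0=\lceil C_1\xi kTV\rceil$, with $C_1$ a large constant. Then $R_0\ge8T$ and $R_0\ge48d\xi r_*$, so that

$$(R/R_0)^{d(r-1)}\le e^{R/48\xi}\qquad(R>R_0,\ r\le r_*).$$

Since $k\ge\ln\xi$, a large enough $C_1$ also ensures

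$$C\,3^kr_*^2\sum_{R>R_0}R^{2d}e^{-R/48\xi}\le C'\,3^kr_*^2\,\xi^{2d+1}e^{-R_0/96\xi}\le e^{-k}\le\eta.$$

The last inequality is Lemma 1(c).

Use (16) for sets with $R(S)\le R_0$ and (17) for the others. By (18),

$$\sum_{|S|=r}|W(S)|\le16\,r\,qT\tilde p\,\frac\eta\lambda\,\big[8e\,r\,\tilde p\,T(3R_0)^d\big]^{r-1}.$$

Condition (5) makes the bracket at most $1/2$ for all $r\le r_*$. Since $\sum_rr2^{1-r}=4$, Eqs. (13) and (14) give (6). ∎

## 3 Scope of the approach

We now relax the assumption on the trial state, compare with all other moments-based formulae, and count measurements.

### 3.1 Application to imperfect trial states

A variational circuit usually starts from a product state and only approximates the ground state. The same estimate then removes the ansatz error together with the noise. The global infidelity need only be below a fixed constant.

**Theorem 2.** *Let the input be a product state, and let the ideal output $\phi$ have weight at least $1-\delta$ in the ground space, with $\delta\le10^{-3}$. Let $k\ge2$ and $\lambda=1/(240\,gV\ln2q)$. If (5) holds with $\xi=1$, then*

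$$|E_0^{(k)}-E_0|\le\big(64\,qT\tilde p+10\sqrt\delta\big)\,\eta/\lambda,\qquad\tilde p\le ep.\tag{19}$$

*No uniqueness or clustering assumption on the ground state is needed.*

Thus (9) remains sufficient, with one more factor of $\ln q$ in $k$.

*Proof.* We first bound an exponential moment of $\phi$. Call two sites adjacent if they are within distance $2T+2$. Each site has at most $gV$ neighbours, counting itself. Expectation values of products of terms factorise over connected components, because the backward light cones of different components are disjoint.

Expanding the exponential therefore writes $\langle e^{tH}\rangle_\phi$ as a polymer partition function, as in Ref. [21]. The polymers are connected sets $\gamma$ of sites, with weights $|u_\gamma|\le(e^{|t|}-1)^{|\gamma|}$. For $|t|\le t_1:=1/(30gV)$, the counting bound of Step 5 gives

$$\sum_{\gamma\ni x}|u_\gamma|e^{|\gamma|}\le4e|t|\le1/(gV).$$

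This verifies the Kotecký–Preiss criterion [22]: the sum of $|u_{\gamma'}|e^{|\gamma'|}$ over polymers $\gamma'$ adjacent to $\gamma$ is at most $|\gamma|$. The logarithm of the partition function is then analytic and bounded by $\sum_\gamma|u_\gamma|e^{|\gamma|}\le q$. Since $|E_0|\le q$, the function $f(t)=\log\langle e^{tG}\rangle_\phi$ obeys $|f|\le2q$ on this disc.

For imaginary $t$ we have $|\langle e^{tG}\rangle_\phi-1|\le2\delta$, so $|f|\le1$. In the right half-disc, the semicircle has harmonic measure $\frac4\pi\arctan(t/t_1)\le2t/t_1$ as seen from a real point $t$. The two-constants theorem gives

$$f(4\lambda)\le(2q)^{8\lambda/t_1}=e.$$

By Cauchy–Schwarz,

$$\theta:=\sum_{\omega>0}e^{2\lambda\omega}\|\Pi_\omega\phi\|^2\le\sqrt\delta\,e^{f(4\lambda)/2}\le4\sqrt\delta.$$

It follows that $\|\mu_\emptyset-\mathbf 1\|\le5\sqrt\delta$ and $\|e^{\lambda G}\phi\|\le\sqrt{1+\theta}$.

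Steps 1 and 2 hold as before, except that $F(\phi)$ need not vanish. In Step 3, add $\mu_\emptyset-\mathbf 1$ to $\mu$. Then

$$\|\mu\|\le5\sqrt\delta+\sqrt{1+\theta}\,(e^{1/4}-1)<1/2,$$

so $\|\nu\|\le2\|\mu\|<1$ and (16) still holds. The same argument with $S=\emptyset$ gives $|F(\phi)|\le10\sqrt\delta\,\eta/\lambda$.

Step 4 is replaced by an exact statement. Write

$$c_j=\sum_{x_1,\dots,x_j}\kappa(x_1,\dots,x_j),\qquad\kappa=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{b\in\pi}M_b.\tag{20}$$

Here $\pi$ runs over partitions of $\{1,\dots,j\}$, and $M_b=\langle\prod_{i\in b}h_{x_i}\rangle$ with factors in increasing order of $i$. The joint cumulant $\kappa$ vanishes whenever the $M_b$ factorise across a bipartition of the indices.

In every state $\rho_S$, therefore, only $(2T+2)$-connected tuples contribute. The argument of Step 2 shows that $W(S)=0$ unless $S$ has diameter at most $k(2T+2)\le R_0$. Step 5 applies with no tail, and (19) follows. ∎

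### 3.2 General limits on moments-based estimates

Established formulae do not share the behaviour (8). Consider uncoupled qubits with $H=\sum_xJ_x|1\rangle\langle1|_x$, each flipped out of the ground state with probability $u$. For small $u$,

$$c_j=u\sum_xJ_x^j\,\big(1+O(u)\big).$$

- If the fields are $1/2$ and $1$ in equal numbers, Eq. (1) retains, as $u\to0$, a fraction $1-50/[3(9+\sqrt{73})]\approx5\%$ of the bias of $\langle H\rangle$.
- If the fields are $1/4$ and $1$ in the ratio $64:1$, then $c_2c_4/c_3^2\to25/16>3/2$, and Eq. (1) is not real. This failure mode is also noted in Ref. [6].
- If all fields are 1 and $u\le1/2$, the Lanczos matrix has diagonal entries $qu+i(1-2u)$ and off-diagonal entries $\sqrt{i(q-i+1)u(1-u)}$. By Gershgorin's theorem, a Krylov space of dimension $k$ gives energy at least $qu-2\sqrt{kqu}$. At fixed $k$ it removes a vanishing fraction of the bias as $q$ grows.

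The next result applies to every function of the first $k$ moments.

**Theorem 3.** *Fix $k\ge2$, $T\ge1$, $0<\Delta\le1/2$ and $0<p\le1$, and let $v=\lceil T/d\rceil^d$. On every sufficiently large cubic lattice there are two instances of the model of Section 2.1 with the following properties. Both have a product input and prepare a unique product ground state when noiseless. Their cumulants $c_1,\dots,c_k$ are identical. Their ground state energies differ by at least*

$$\frac{q\,p\,\Delta}{100\,v\,k^{5/2}}\exp\left(-6\sqrt{\frac{k\Delta\ln(8k^2/p)}{v}}\right).\tag{21}$$

*Proof.* Tile the lattice with $N=(1-o(1))q/v$ cubes of $v$ qubits. Use uncoupled fields $J_x\in[\Delta,1]$ and the input $|0\cdots0\rangle$.

In each cube, let a corner qubit flip with probability $u\le p/2$ after an idle first layer. Noiseless CNOTs in the remaining layers spread the flip, one axis at a time, to any chosen number $m\le v$ of qubits. The intervals $[m\Delta,m]$ cover $[\Delta,v]$. A cube can thus have any energy $\omega\in[\Delta,v]$ with probability $u$, and energy zero otherwise.

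The cumulants of one cube are $\gamma_j(\omega,u)=\omega^j\beta_j(u)$, where $\beta_j(u)=u+O(u^2)$ is a polynomial of degree $j$. Cumulants add over cubes.

*Linear estimates.* Let $\tilde P(\omega)=\sum_{j\le k}\tilde w_j\omega^j$ be real with $\tilde w_1=1$. Suppose $b=\sum_j\tilde w_j\gamma_j$ satisfies $|b|\le\epsilon$ for all allowed $(\omega,u)$.

At fixed $\omega$, Markov's polynomial inequality on $[0,p/2]$ gives $|\partial_u^ib(0)|\le(4k^2/p)^i\epsilon$. Hence $|b|\le e\epsilon$ for complex $|u|\le p/(4k^2)$.

Put $y=u/(1-u)$. The cumulant generating function of a cube is $\log(1+ye^{t\omega})-\log(1+y)$, so

$$b=\sum_{s\ge1}\frac{(-1)^{s-1}}s\,y^s\tilde P(s\omega).$$

Cauchy's estimate on the circle $|y|=y_0:=p/(8k^2)$ gives $|\tilde P(s\omega)|\le e\epsilon\,s\,y_0^{-s}$.

Every $E\ge\Delta$ can be written as $s\omega$ with $\omega\in[\Delta,v]$ and $s=\lceil E/v\rceil\le1+2(E-\Delta)/v$. Set $\alpha=\ln(1/y_0)/v$ and $x=8\alpha(E-\Delta)$. The polynomial $Q=\tilde P(E)/E$ then obeys

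$$|Q|\le Me^{x/4}\quad(x\ge0),\qquad M=\frac{e\epsilon}{\Delta y_0}.$$

Expand $Q$ in $L_0(x),\dots,L_{k-1}(x)$, which are orthonormal for the weight $e^{-x}$. The squared coefficients sum to at most $2M^2$. Evaluating at $E=0$ and using (10),

$$1=Q|_{E=0}\le\sqrt{2k}\,M\,e^{2\sqrt{8k\alpha\Delta}}.$$

Therefore

$$\epsilon\ge\epsilon_*:=\frac{p\Delta}{31k^{5/2}}\,e^{-6\sqrt{k\alpha\Delta}}.$$

*Arbitrary estimates.* We use the duality that makes linear estimators optimal over convex classes [23]. The vector $(\epsilon_*,0,\dots,0)$ lies in the compact convex hull of the vectors $\pm\gamma(\omega,u)\in\mathbb R^k$. Otherwise a separating hyperplane would give a linear estimate with $\epsilon<\epsilon_*$. Hence it equals a finite sum $\sum_i\sigma_i\gamma(\omega_i,u_i)$ with $\sum_i|\sigma_i|\le1$.

Place $\lfloor N|\sigma_i|/2\rfloor$ cubes of type $i$ in the first instance if $\sigma_i>0$, and in the second otherwise. The two cumulant vectors differ by $(N\epsilon_*/2,0,\dots,0)+O(1)$, where the remainder is bounded independently of $N$.

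To remove the remainder from $c_2,\dots,c_k$, fix a small $u>0$ with all $\beta_j(u)\ne0$. The map

$$(\omega_1,\dots,\omega_{k-1})\mapsto\sum_i(\gamma_2,\dots,\gamma_k)(\omega_i,u)$$

has a nonsingular Jacobian of Vandermonde type at distinct interior points. Differences of its values therefore cover a ball about the origin. A bounded number of extra cubes in each instance makes $c_2,\dots,c_k$ agree exactly. Leave all other qubits noiseless.

Finally, subtract a constant from the first Hamiltonian to equalise $c_1$. The constant lies in $[0,q]$, so spreading it evenly preserves $\|h_x\|\le1$. The ground state energies now differ by $N\epsilon_*/2-O(1)$, which exceeds (21) for large $q$. ∎

Any function of $c_1,\dots,c_k$ errs by at least half of (21) on one of the two instances. At fixed $k$, the worst-case bias per qubit is thus at least $p^{1+o(1)}$ as $p\to0$. This applies to Eq. (1) and to every truncation of the CMX. The cancellation found in Ref. [4] therefore cannot extend to general Hamiltonians, and the order must grow to achieve (8).

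The exponents in (7) and (21) agree up to a factor of order $\sqrt{\ln(k/p)}$. For deep circuits this factor can be removed. If $\ln(1/p)\le2V/g$, choose $\lambda=\ln(1/p)/(16gV)$ in Theorem 1, so that $\tilde p=\sqrt p$. When (5) holds we have $\ln(8k^2/p)\asymp\ln(1/p)$, and the upper and lower bounds both have exponent

$$\Theta\Big(\sqrt{k\Delta\ln(1/p)/T^d}\Big).$$

Their prefactors differ by a polynomial in $1/p$, $k$, $T$ and $1/\Delta$.

### 3.3 Measurement cost

We take the final single-qubit measurements to be ideal. A readout error equivalent to a fixed local channel can be counted as one more circuit layer.

**Theorem 4.** *In the setting of Theorem 1, or of Theorem 2 with $\xi=1$, let $0<\epsilon\le1/2$ and $K=2kT\xi\ln(1/\epsilon)$. Then $K^{Ck}\epsilon^{-2}$ shots in random single-qubit Pauli bases determine $E_0^{(k)}$ to within $q\epsilon$, with probability at least $2/3$. The classical processing takes time $qK^{Ck}\epsilon^{-2}$.*

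*Proof.* In (20), $|M_b|\le1$. Changing each $M_b$ by at most $\tau$ within the unit disc changes $\kappa$ by at most $\tau\sum_\pi|\pi|!\le\tau k^k$.

In Theorem 1, $\rho$ is obtained from $\phi$ by undoing the ideal circuit and running the noisy one, which makes $2T$ layers of local channels. Suppose a tuple splits into two groups at distance $R>4T+2$. Applying (4) in the Heisenberg picture shows that the $M_b$ factorise up to an error

$$\tau=C_0k^2(4T+3)^{2d}e^{-(R-4T-2)/\xi}.$$

So $|\kappa|\le\tau k^k$ for this tuple. In Theorem 2 the factorisation is exact.

Counting spanning trees shows that there are at most $qk^k(3R)^{dk}$ tuples of each length that are $R$-connected. Using $|w_j|\le2^k$ and summing over $R$, we may discard all tuples that are not $CK^2$-connected at a cost of at most $q\epsilon/2$. At most $qK^{Ck}$ tuples remain.

Each remaining $M_b$ is the mean of an operator of norm at most 1 on at most $gk$ qubits. Classical shadows estimate its real and imaginary parts without bias, with single-shot variance at most $4^{gk}$ [24]. Average over $n$ shots and project each estimate onto the unit disc. The expected absolute error of the truncated sum is at most $qK^{Ck}/\sqrt n$. Markov's inequality gives the shot count, and direct evaluation of the sum gives the running time. ∎

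The number of shots for a given precision per qubit is independent of $q$. At constant depth and gap, Eq. (9) gives inverse-polynomial precision in the total energy at cost $\exp(O(\ln^2q\,\ln\ln q))$.

## 4 Conclusion

We have shown that a linear filter on the cumulants cancels unknown local noise beyond all orders in the error rate, for every gapped lattice Hamiltonian with a unique ground state and uniformly in system size. This replaces the three-level analysis of Ref. [4] by a general theorem. The convergence exponent is optimal among all functions of the same moments up to a logarithmic factor, and up to a constant for sufficiently deep circuits.

The results have limits. The constants are large, so the theorems do not account quantitatively for hardware data at percent-level error rates. The filter needs a lower bound on the gap, and a gapless model such as the Heisenberg chain is covered only through its finite-size gap. The measurement cost is at least exponential in $T^d$ in our bounds, consistent with general limits on error mitigation [25]. For a known product input, light-cone simulation is also available classically, so we claim no quantum speed-up.

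The main open question is whether the precision can be improved indefinitely at a fixed error rate. Condition (5) caps the usable order, so Eq. (8) gives a very small error floor but not a threshold. It would also be useful to extend the analysis to other ground state observables through the method of Ref. [5].
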